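\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\cN}{\mathcal N}
\newcommand{\bE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{\bf A short proof of the variational formulas for the exit time of Hunt processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the inf-sup formulas of Huang, Kim, Mao and Wang for the Laplace transform and the mean of the exit time of a Hunt process associated with a regular lower bounded semi-Dirichlet form. It uses one sequence of dual potentials and the Riesz representation theorem, and treats both formulas and all open sets at once. The transience assumption turns out to be unnecessary. For symmetric processes, the same argument gives the formula for the exponential moments.
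\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the variational formulas for the exit time obtained by Huang, Kim, Mao and Wang \cite{HKMW}.

For a symmetric Markov process, the reciprocal of the integrated mean exit time is the infimum of the energy under a linear constraint (cf.\ \cite[Section 1.5]{FOT}). Without symmetry, the infimum is replaced by an inf-sup. Principles of this kind were found for capacities by Doyle \cite{Do} and by Gaudilli\`ere and Landim \cite{GL}. They were carried over to hitting times of Markov chains in \cite{HM}, to exit times of diffusions in \cite{HKM}, and to semi-Dirichlet forms in \cite{HKMW}.

The proof in \cite{HKMW}, which is the only one we know in this generality, has several stages. For a set of finite measure, a saddle point is built from the solutions of Poisson's equation and of its dual. For the mean exit time, the potential theory of transient forms is brought in. For a general open set, the test functions are replaced by continuous ones with compact support, and the set is exhausted from inside. This gives one inequality, and the other is referred to an approximation argument in \cite{HKM}.

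We show that one elementary lemma replaces all these stages. The idea is to compute the value of the inf-sup without looking for a saddle point, which need not exist among the test functions.

Let $E$ be a locally compact separable metric space and $\mu$ a $\sigma$-finite measure on it with full support. We write $\lan\cdot,\cdot\ran_2$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(E,\mu)$, and $\mu(f)=\int_E f\,\dd\mu$. Let $(\e,\F)$ be a regular lower bounded semi-Dirichlet form on $L^2(E,\mu)$, with constant $\beta_0\geq0$ as in Section \ref{s:hunt}, and let $X$ be its Hunt process. Put
$$
\e_\beta(f,g)=\e(f,g)+\beta\lan f,g\ran_2,\qquad \bE_\mu=\int_E\bE_x\,\mu(\dd x).
$$
For an open set $\Omega\subset E$, let $\tau_\Omega=\inf\{t\geq0:X_t\notin\Omega\}$. Let $\F^\Omega$ consist of those $f\in\F$ whose quasi-continuous version vanishes quasi-everywhere outside $\Omega$, and set
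$$
\cN_{\Omega,\delta}=\{f\in\F^\Omega\cap L^1(E,\mu):\mu(f)=\delta\},\qquad\delta=0,1.
$$
We use the conventions $1/\infty=0$ and $1/0=\inf\emptyset=\infty$.

The first result contains the main theorem of \cite{HKMW}, Theorem 1.1 there.

\begin{thm}\label{main}
Let $\Omega\subset E$ be open. For every $\beta>0$ with $\beta\geq\beta_0$,
\begin{equation}\label{lt}
\frac{\beta}{\bE_\mu[1-\exp(-\beta\tau_\Omega)]}
=\inf_{f\in\cN_{\Omega,1}}\sup_{g\in\cN_{\Omega,0}}\e_\beta(f+g,f-g).
\end{equation}
If $\beta_0=0$, then also
\begin{equation}\label{mean}
\frac1{\bE_\mu[\tau_\Omega]}
=\inf_{f\in\cN_{\Omega,1}}\sup_{g\in\cN_{\Omega,0}}\e(f+g,f-g).
\end{equation}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] Both $\mu(\Omega)$ and the denominators may be infinite. In \cite{HKMW}, \eqref{lt} is stated for $\beta>\beta_0$, and \eqref{mean} under the further assumption that $(\e,\F^\Omega)$ is transient.
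\item[(2)] From the theory of semi-Dirichlet forms we use only the textbook description \eqref{res} of the killed resolvent, which is also the starting point of \cite{HKMW}.
\end{itemize}
\end{rem}

When $\e$ is symmetric, $\e_\beta(f+g,f-g)=\e_\beta(f,f)-\e_\beta(g,g)$, so the suprema are attained at $g=0$. This gives \cite[Corollary 1.3]{HKMW}.

\begin{cor}
If $\e$ is symmetric, the right-hand sides of \eqref{lt} and \eqref{mean} equal $\inf_{f\in\cN_{\Omega,1}}\e_\beta(f,f)$ and $\inf_{f\in\cN_{\Omega,1}}\e(f,f)$, respectively.
\end{cor}

As a by-product, our lemma yields the formula for exponential moments.

\begin{thm}\label{main-exp}
Suppose that $(\e,\F)$ is a regular symmetric Dirichlet form and $\mu(E)=1$. For every open set $\Omega\subset E$ and every $\beta>0$,
\begin{equation}\label{exp}
\frac{\beta}{\bE_\mu[\exp(\beta\tau_\Omega)]-1}
=\Big(\inf_{f\in\cN_{\Omega,1}}\e_{-\beta}(f,f)\Big)\vee0.
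\end{equation}
\end{thm}

\begin{rem}
Formula \eqref{exp} is due to \cite[Theorem 1.4]{HKMW}, where it is formulated for reversible ergodic processes with a regular Dirichlet form on a Polish space. We keep to the locally compact framework of Theorem \ref{main}, and do not use ergodicity.
\end{rem}

Subsection \ref{ss:proof} contains the lemma and the proof of Theorem \ref{main}, and Subsection \ref{ss:exp} the proof of Theorem \ref{main-exp}. Each is followed by a short example concerning the endpoint value of $\beta$.

\section{The exit time under the sector condition}\label{s:hunt}

We first recall the setting of \cite{Os}. A bilinear form $\e$ on a dense subspace $\F$ of $L^2(E,\mu)$ is a \emph{lower bounded semi-Dirichlet form} if there are $\beta_0\geq0$ and $C\geq1$ such that, for all $f,g\in\F$,
\begin{itemize}
\item[(A1)] $\e_{\beta_0}(f,f)\geq0$;
\item[(A2)] $|\e(f,g)|\leq C\,\e_{\beta_0}(f,f)^{1/2}\e_{\beta_0}(g,g)^{1/2}$;
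\item[(A3)] $\F$ is complete in each norm $h\mapsto\e_\alpha(h,h)^{1/2}$, $\alpha>\beta_0$;
\item[(A4)] $f^+\wedge1\in\F$ and $\e(f^+\wedge1,f-f^+\wedge1)\geq0$.
\end{itemize}
Write $C_0(E)$ for the continuous functions with compact support. The form is \emph{regular} if $\F\cap C_0(E)$ is dense in $\F$ for these norms and in $C_0(E)$ for the uniform norm.

The process killed on leaving an open set $\Omega$ is associated with the closed form $(\e,\F^\Omega)$; see \cite[Theorem 3.5.7]{Os} and its proof, and \cite[Theorem 1.1.2]{Os} for the dual resolvent. Precisely, for $\alpha>\beta_0$ the formula
$$
R^\Omega_\alpha\xi(x)=\bE_x\int_0^{\tau_\Omega}e^{-\alpha t}\xi(X_t)\,\dd t
$$
defines a bounded operator on $L^2(E,\mu)$. This operator and its adjoint $\widetilde R^\Omega_\alpha$ take values in $\F^\Omega$, and
\begin{equation}\label{res}
\e_\alpha(R^\Omega_\alpha\xi,h)=\e_\alpha(h,\widetilde R^\Omega_\alpha\xi)=\lan\xi,h\ran_2,
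\qquad \xi\in L^2(E,\mu),\ h\in\F^\Omega.
\end{equation}

\subsection{Proof of Theorem \ref{main}}\label{ss:proof}

The following lemma says that approximate solutions of a single equation determine the inf-sup.

\begin{lem}\label{key}
Let $V$ be a real vector space, $\ell$ a linear functional on $V$, and $a$ a bilinear form on $V$ such that, for some constant $K$,
$$
\|f\|^2:=a(f,f)\geq0,\qquad |a(f,g)|\leq K\|f\|\,\|g\|,\qquad f,g\in V.
$$
Suppose that $v_n\in V$ and $T\in(0,\infty]$ satisfy
\begin{itemize}
\item[\rm(i)] $\|v_n\|^2\leq\ell(v_n)$ for all $n$, and $\ell(v_n)\to T$;
\item[\rm(ii)] if $T<\infty$, then $a(h,v_n)\to\ell(h)$ for every $h\in V$.
\end{itemize}
Then
$$
I:=\inf_{\ell(f)=1}\ \sup_{\ell(g)=0}a(f+g,f-g)=\frac1T.
$$
\end{lem}

\begin{proof}
\emph{Lower bound.} The choice $g=0$ gives $I\geq0$, which is enough if $T=\infty$. If $T<\infty$ and $\ell(f)=1$, take $g=f-v_n/\ell(v_n)$ with $n$ large. Then $\ell(g)=0$, and by (i) and (ii),
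$$
a(f+g,f-g)=\frac{2a(f,v_n)}{\ell(v_n)}-\frac{\|v_n\|^2}{\ell(v_n)^2}
\geq\frac{2a(f,v_n)-1}{\ell(v_n)}\longrightarrow\frac1T.
$$
Hence $I\geq1/T$.

\emph{Upper bound.} We may assume $I>0$. Let $H$ be the Hilbert space obtained by completing $V$, modulo null vectors, for the inner product $(f,g)=\frac12\big(a(f,g)+a(g,f)\big)$. The form $a$ extends continuously to $H$, so $a(h,f)=(h,Af)$ for a bounded operator $A$ on $H$. For $f,g\in V$ and $h=f+g$,
$$
a(f+g,f-g)=a(h,2f-h)=2(h,Af)-\|h\|^2\leq\|Af\|^2.
$$
Since $\ell\neq0$ by (i), it follows that $I<\infty$ and, by homogeneity, that $I\,\ell(f)^2\leq\|Af\|^2$ for all $f\in V$. Thus $Af\mapsto\ell(f)$ is a well-defined linear functional on $A(V)$, of norm at most $I^{-1/2}$. The Riesz theorem, applied in the closure of $A(V)$, gives $z\in H$ with
\begin{equation}\label{z}
\|z\|^2\leq1/I,\qquad a(z,f)=\ell(f)\quad\text{for all }f\in V.
\end{equation}
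By \eqref{z} and (i), $\ell(v_n)=a(z,v_n)\leq K\|z\|\,\ell(v_n)^{1/2}$. Therefore $T<\infty$ and $(v_n)$ is bounded in $H$. Now (ii) reads $a(h,v_n)\to a(z,h)$ for $h\in V$, and this extends to all $h\in H$ because $V$ is dense and $(v_n)$ is bounded. Taking $h=z$,
$$
T=\lim_{n\to\infty}a(z,v_n)=a(z,z)\leq1/I.
$$
Hence $I\leq1/T$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
If $\Omega=\emptyset$, both sides of each formula are infinite, so let $\Omega\neq\emptyset$. Fix $\beta\geq\beta_0$, allowing $\beta=0$, and put
$$
V=\F^\Omega\cap L^1(E,\mu),\qquad a=\e_\beta,\qquad \ell=\mu,\qquad
T=\bE_\mu\int_0^{\tau_\Omega}e^{-\beta t}\,\dd t.
$$
Both \eqref{lt} and \eqref{mean} assert that $I=1/T$, so we check the hypotheses of Lemma \ref{key}. We have $T>0$, since $\mu(\Omega)>0$ and the paths are right-continuous. By (A1), $a(f,f)\geq0$. We may take $K=1+C$, by the Cauchy--Schwarz inequality for the symmetric part of $a$ and (A2) for its antisymmetric part.

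Choose Borel sets $B_n\uparrow E$ of finite measure, and let
$$
v_n=\widetilde R^\Omega_{\beta+1/n}\one_{B_n}\in\F^\Omega.
$$
The adjoint of a positivity preserving operator preserves positivity, so $v_n\geq0$. Letting $k\to\infty$ in $\lan v_n,\one_{B_k}\ran_2=\lan\one_{B_n},R^\Omega_{\beta+1/n}\one_{B_k}\ran_2$, we get
$$
\mu(v_n)=\int_{B_n}\bE_x\Big[\int_0^{\tau_\Omega}e^{-(\beta+1/n)t}\,\dd t\Big]\mu(\dd x)\leq n\mu(B_n).
$$
Thus $v_n\in V$, and $\mu(v_n)\uparrow T$ by monotone convergence. Next, \eqref{res} says that
\begin{equation}\label{approx}
a(h,v_n)+\frac1n\lan h,v_n\ran_2=\int_{B_n}h\,\dd\mu,\qquad h\in V.
\end{equation}
With $h=v_n$ this gives
\begin{equation}\label{energy}
a(v_n,v_n)+\frac1n\|v_n\|_2^2\leq\mu(v_n)\leq T,
\end{equation}
and (i) follows. If $T<\infty$, then \eqref{energy} also gives $\|v_n/n\|_2^2\leq T/n\to0$. Letting $n\to\infty$ in \eqref{approx}, with dominated convergence on the right, we obtain (ii). \qed

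\begin{rem}
\begin{itemize}
\item[(1)] The tools above are classical. The use of resolvents as approximate solutions, with the estimate \eqref{energy}, is familiar from Kipnis and Varadhan \cite{KV} and, under a sector condition, from Varadhan \cite{Va}. The dual norm $\|Af\|$ appears in the variational formulas of that theory; see \cite[Chapters 2 and 4]{KLO}. Our contribution is to arrange them into Lemma \ref{key} and to observe that this proves Theorem \ref{main} in full.
\item[(2)] It matters that we use the dual resolvent. Since $\alpha R^\Omega_\alpha$ is sub-Markovian, its adjoint preserves integrability. Hence $v_n$ is an admissible test function even when $\mu(\Omega)$ and $T$ are infinite, and there is no need to approximate $\Omega$.
\item[(3)] When $\mu(\Omega)<\infty$ and $\beta>\beta_0$, the argument of \cite{HKMW} also exhibits an optimal pair $(f,g)$. Ours computes only the value.
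\end{itemize}
\end{rem}

\subsection{An example of a process with pure killing}

Even for a transient form and a finite measure, \eqref{mean} cannot always be proved by solving Poisson's equation in $\F^\Omega$. Take $E=\Omega=\{1,2,\dots\}$, $\mu(\{k\})=k^{-3}$, and
$$
\e(f,g)=\sum_{k\geq1}k^{-4}f(k)g(k),\qquad \F=L^2(E,\mu).
$$
The process stays at $k$ for an exponential time with mean $k$ and is then killed. So $\bE_\mu[\tau_\Omega]=\sum_k k^{-2}<\infty$, whereas the solution $u(k)=k$ of Poisson's equation is not in $L^2(E,\mu)$. The proof above needs no change here, because the vector $z$ in \eqref{z} is never required to be a test function, or a function at all.

\section{The exit time in the symmetric case}

In this section $(\e,\F)$ is a regular symmetric Dirichlet form and $\mu(E)=1$.

\subsection{Proof of Theorem \ref{main-exp}}\label{ss:exp}

We may again assume $\Omega\neq\emptyset$. Let $S\geq0$ be the self-adjoint operator on $L^2(\Omega,\mu)$ associated with the closed form $(\e,\F^\Omega)$. The bottom of its spectrum is
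$$
\lambda_0(\Omega)=\inf\{\e(f,f):f\in\F^\Omega,\ \|f\|_2=1\},
$$
and $e^{-tS}h(x)=\bE_x[h(X_t);\,t<\tau_\Omega]$ for a.e.\ $x$ (see \cite[Theorem 4.4.2]{FOT}). Thus the left-hand side of \eqref{exp} is $1/T$, where
$$
T=\bE_\mu\int_0^{\tau_\Omega}e^{\beta t}\,\dd t
=\int_0^\infty e^{\beta t}\lan\one_\Omega,e^{-tS}\one_\Omega\ran_2\,\dd t\in(0,\infty].
$$

\noindent{\bf Proof of Theorem \ref{main-exp}.}
Suppose first that $\beta\leq\lambda_0(\Omega)$. Then $a=\e_{-\beta}$ is symmetric and nonnegative on $V=\F^\Omega\subset L^1(E,\mu)$, so we may take $K=1$. The functions
$$
v_n=(S-\beta+1/n)^{-1}\one_\Omega=\int_0^\infty e^{(\beta-1/n)t}e^{-tS}\one_\Omega\,\dd t
$$
belong to $V$. They satisfy $\mu(v_n)\uparrow T$, and \eqref{approx} holds with $B_n=E$. As before, this implies (i) and (ii) for $\ell=\mu$. Lemma \ref{key} and symmetry give $\inf_{f\in\cN_{\Omega,1}}\e_{-\beta}(f,f)=1/T$, which proves \eqref{exp}.

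Now let $\beta>\lambda_0(\Omega)$, and choose $f\in\F^\Omega$ with $\e_{-\beta}(f,f)<0$. Since $|f|\in\F^\Omega$ and $\e(|f|,|f|)\leq\e(f,f)$, the form $\e_{-\beta}$ is negative at $|f|/\mu(|f|)\in\cN_{\Omega,1}$. So the right-hand side of \eqref{exp} is zero. For the left-hand side we use a standard spectral argument (cf.\ \cite{LLL}). The spectral projection $\Pi$ of $S$ for the interval $[0,\beta)$ is nonzero. Bounded functions are dense in $L^2(\Omega,\mu)$, so $\Pi h\neq0$ for some $h$ with $|h|\leq1$. As $e^{-tS}$ preserves positivity,
$$
\lan\one_\Omega,e^{-tS}\one_\Omega\ran_2\geq\lan h,e^{-tS}h\ran_2\geq e^{-\beta t}\|\Pi h\|_2^2.
$$
Hence $T=\infty$, and the left-hand side is zero too. \qed

\subsection{An example of a reflecting diffusion with drift}

The proof of \eqref{exp} in \cite{HKMW} treats the exponential moment as infinite at $\beta=\lambda_0(\Omega)$. It can be finite, which is why we included this value in the first case above.

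Let $E=[0,\infty)$, $\mu(\dd x)=2e^{-2x}\dd x$ and $\e(f,g)=\mu(f'g')$, so that $X$ has generator $f\mapsto f''-2f'$ and is reflected at $0$. Take $\Omega=(0,\infty)$. The elements of $\F^\Omega$ are the functions $f=e^x\varphi$ with $\varphi\in H^1_0(0,\infty)$, and
$$
\|f\|_2^2=2\int_0^\infty\varphi^2\,\dd x,\qquad
\e_{-1}(f,f)=2\int_0^\infty(\varphi')^2\,\dd x.
$$
Therefore $\lambda_0(\Omega)=1$. Starting from $x>0$, the time $\tau_\Omega$ has the first passage density $e^{x-t}\,x(4\pi t^3)^{-1/2}e^{-x^2/(4t)}$. Hence $\bE_x[e^{\tau_\Omega}]=e^x$ and $\bE_\mu[e^{\tau_\Omega}]=2$. At $\beta=\lambda_0(\Omega)$, both sides of \eqref{exp} are thus equal to $1$.

\begin{thebibliography}{99}

\bibitem{Do}
P.~G. Doyle.
Energy for Markov chains.
Unpublished manuscript, 1994.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda.
\emph{Dirichlet Forms and Symmetric Markov Processes}, second edition.
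De Gruyter, Berlin, 2011.

\bibitem{GL}
A.~Gaudilli\`ere and C.~Landim.
A Dirichlet principle for non reversible Markov chains and some recurrence theorems.
\emph{Probab. Theory Related Fields}, 158:55--89, 2014.

\bibitem{HKM}
L.-J. Huang, K.-Y. Kim and Y.-H. Mao.
Variational principles for the exit time of non-symmetric diffusions.
arXiv:2006.16446.

\bibitem{HKMW}
L.-J. Huang, K.-Y. Kim, Y.-H. Mao and T.~Wang.
Variational formulas for the exit time of Hunt processes generated by semi-Dirichlet forms.
arXiv:2011.04334.

\bibitem{HM}
L.-J. Huang and Y.-H. Mao.
Variational principles of hitting times for non-reversible Markov chains.
\emph{J. Math. Anal. Appl.}, 468:959--975, 2018.

\bibitem{KV}
C.~Kipnis and S.~R.~S. Varadhan.
Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions.
\emph{Comm. Math. Phys.}, 104:1--19, 1986.

\bibitem{KLO}
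T.~Komorowski, C.~Landim and S.~Olla.
\emph{Fluctuations in Markov Processes: Time Symmetry and Martingale Approximation}.
Springer, Heidelberg, 2012.

\bibitem{LLL}
E.~L\"ocherbach, D.~Loukianova and O.~Loukianov.
Spectral condition, hitting times and Nash inequality.
arXiv:1103.4622.

\bibitem{Os}
Y.~Oshima.
\emph{Semi-Dirichlet Forms and Markov Processes}.
De Gruyter, Berlin, 2013.

\bibitem{Va}
S.~R.~S. Varadhan.
Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 31:273--285, 1995.

\end{thebibliography}

\end{document}
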